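\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SP}{{\mathbb S}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CIc}{C^\infty_{\rm c}}
\newcommand{\indic}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\numberwithin{equation}{section}

\title{Lower resolvent bounds from a single resonant state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a resonance near the real axis makes the cut-off resolvent large on the axis. The resonance need not be simple or isolated, and no barrier is assumed.
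\end{abstract}

\maketitle

\addtocounter{section}{1}

This note gives a direct proof of the lower resolvent bounds of Datchev--Dyatlov--Zworski \cite{ddz}. The proof consists in applying the complex scaled resolvent to one resonant state.

The basic example is a \emph{semiclassical Schr\"odinger operator}
\[
P=-h^2\Delta+V(x),\qquad V\in\CIc(\RR^n;\RR),
\]
whose trapped trajectories at an energy $V_0>0$ lie over the ball $B(0,R_0)$. For $R>R_0$ let
\begin{equation}\label{e:cutoffs}
\chi=\indic_{B(0,R_0)},\qquad \psi=\indic_{B(0,R+1)\setminus B(0,R)}.
\end{equation}
Suppose that $E-i\Gamma$ is a resonance with $E$ near $V_0$ and $\Gamma/h$ small. Theorem~\ref{t:main} in \S\ref{s:general} states that
\begin{equation}\label{e:main}
\|\chi(P-E-i0)^{-1}\chi\|\geq\frac1{C_0\Gamma},\qquad
\|\psi(P-E-i0)^{-1}\chi\|\geq\frac1{C_0\sqrt{h\Gamma}}.
\end{equation}
At the bottom of a potential well $\Gamma$ is exponentially small, so both norms are exponentially large. By contrast, Burq \cite{b1} and Cardoso--Vodev \cite{cv} showed that the loss due to trapping disappears when both cutoffs are far enough out. The square root matches an upper bound of Datchev--Vasy \cite{dv} for mild trapping. For radial potentials, further exponential lower bounds were obtained by Datchev--Jin \cite{dj} using ordinary differential equations.

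The bounds \eqref{e:main} are due to \cite[Theorem 2]{ddz}. There the operator is real and has a barrier at energy $V_0$, and the resonance is simple, has $\Gamma=\OO(h^\infty)$, and is at distance at least $h^N$ from all others. The proof splits the resolvent into a pole and a remainder. It describes the residue using the localization theorems of Nakamura--Stefanov--Zworski \cite{nsz} and Bony--Michel \cite{bm}. It bounds the remainder using the a priori exponential estimate and the maximum principle of Tang--Zworski \cite{tz}.

Here the resolvent is not split, so there is no residue to describe and no remainder to bound. None of those results is used, and the hypotheses just listed can be dropped. We need only the definition of resonances by complex scaling, elliptic regularity, and the existence of semiclassical defect measures.

The individual tools are not new. The flux computation \eqref{e:flux} is the one in \cite{ddz}; it is used by Helffer--Sj\"ostrand \cite{hs} and Bony--Petkov \cite{bp} as well. Lemma~\ref{l:control} is proved by the contradiction method of Burq \cite{b2} and Jecko \cite{je}. Related comparisons between resolvents with different cutoffs, or with none, appear in \cite{bp} and \cite[Proposition D.1]{bfrz}, and scaling angles which shrink with $h$ appear in \cite{ma} and \cite{bm}.

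The mechanism is shown in \S\ref{s:example}, and \S\ref{s:general} contains the complete proof of \eqref{e:main} for long range black box operators. In \S\ref{s:well} we recover the applications \cite[Theorems 3 and 4]{ddz}, again without using \cite{nsz}.

\section{A dissipative example}\label{s:example}

Let $H$ and $W\geq0$ be Hermitian matrices, and suppose that
\[
(H-ihW)u=(E-i\Gamma)u,\qquad \|u\|=1,\quad\Gamma>0.
\]
Pairing with $u$ and taking imaginary parts gives $\|W^{1/2}u\|^2=\Gamma/h$. If $T=(H-ihW-E)^{-1}$ exists, then $Tu=iu/\Gamma$. Hence
\[
\|T\|\geq\frac1\Gamma,\qquad \|W^{1/2}T\|\geq\frac1{\sqrt{h\Gamma}},
\]
whatever the other eigenvalues may be. These are the bounds \eqref{e:main} without the cutoff $\chi$. In scattering theory, complex scaling by the angle $h$ plays the part of $-ihW$, and it remains only to insert $\chi$.

\section{The general bound}\label{s:general}

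We work in the long range black box setting of \cite{sz,sj}. Let $X=\{|x|>r_0\}$, and let $P=P(h)$ be self-adjoint on $\HH=\HH_0\oplus L^2(X)$ with domain $\DD$. Elements of $\DD$ restrict to $H^2(X)$, functions in $H^2(X)$ vanishing near $\partial X$ belong to $\DD$, and $\indic_{\HH_0}(P+i)^{-1}$ is compact. Functions which are constant near the black box $\RR^n\setminus X$ act on $\HH$ by multiplication. The case $X=\RR^n$, $\HH_0=\{0\}$ is allowed.

On $X$ the operator $P$ acts as a uniformly elliptic differential operator
\[
\sum_{|\alpha|\leq2}a_\alpha(x;h)(hD_x)^\alpha .
\]
The coefficients are bounded with all derivatives, uniformly in $h$, and they converge locally uniformly as $h\to0$. We write $p(x,\xi)$ for the limit of $\sum a_\alpha\xi^\alpha$. We assume that, uniformly in $h$,
\begin{equation}\label{e:analytic}
\begin{gathered}
\text{the $a_\alpha$ extend holomorphically to }
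\{x\in\CC^n: |x|>R_1,\ |\Im x|<\delta_1|x|\}\\
\text{and tend there to the coefficients of $-h^2\Delta$ as $|x|\to\infty$.}
\end{gathered}
\end{equation}
By Cauchy's estimates, $|x|^{|\beta|}\partial^\beta a_\alpha\to0$ at infinity in a smaller sector for $\beta\neq0$.

Fix $V_0>0$. The trapped set $K\subset p^{-1}(V_0)$ is the union of those trajectories of the Hamilton field $H_p$ which stay in a compact subset of $T^*X$ for all times. Let $U\subset B(0,R)$ be an open set such that
\begin{equation}\label{e:U}
\text{$U$ contains the black box and the projection of $K$ to $\RR^n$,}
\end{equation}
and put $\chi=\indic_U$, $\psi=\indic_{B(0,R+1)\setminus B(0,R)}$.

\begin{thm}\label{t:main}
There exist $\delta,C_0>0$ with the following property. Let $0<h<\delta$, and let $z_0=E-i\Gamma$ be a resonance of $P$ with
\[
|E-V_0|<\delta,\qquad 0<\Gamma<\delta h .
\]
If $E$ is not itself a resonance, then both bounds \eqref{e:main} hold.
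\end{thm}

\noindent\textbf{Remarks.}
1. Taking $U=B(0,R_0)$ gives \cite[Theorem 2]{ddz}. The annulus used there is larger than ours, which can only increase the norm. The separation hypothesis made there ensures that $E$ is not a resonance. A Riemannian volume form is reduced to Lebesgue measure by conjugating with $(\det g)^{1/4}$, which commutes with the cutoffs.

\noindent
2. Condition \eqref{e:U} expresses the assumption of \cite{ddz} that the closed set $\RR^n\setminus B(0,R_0)$ is outside the black box and the trapped set. In particular $r_0<R_0$. Some margin is needed in any such statement, since a Robin condition on $\partial X$ can produce resonant states with no component in $\HH_0$.

\smallskip

We first recall complex scaling. Take a smooth, radial, radially nondecreasing function $\kappa$ which vanishes on a large ball containing $B(0,R+2)$ and equals $1$ near infinity. Let $P_\theta$ be the operator obtained by restricting $P$ to the contour $x\mapsto e^{i\theta\kappa(x)}x$, written in the coordinate $x$. For small $\theta>0$ the following facts are standard \cite[\S3]{sz}, \cite[\S5]{sj}. In the sector $-2\theta<\arg z<\pi/2$, the operator $P_\theta-z:\DD\to\HH$ is Fredholm of index $0$. The eigenvalues of $P_\theta$ in that sector are the resonances of $P$, with the same algebraic multiplicities. Between cutoffs supported in $B(0,R+2)$, the inverse $(P_\theta-z)^{-1}$ equals the continuation of $(P-z)^{-1}$ from $\Im z>0$.

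We choose $\theta=h$, and call the resulting operator $P_+$ and its adjoint $P_-$. Both have domain $\DD$ when $h$ is small. Taylor's formula in $\theta$ and \eqref{e:analytic} give
\[
P_\pm=P\mp ihB_\pm,
\]
where $B_\pm$ are second order semiclassical differential operators with uniformly bounded coefficients which vanish on $B(0,R+2)$. We need two properties of them:
\begin{gather}
\label{e:B1}
\text{as $h\to0$, the symbols of $B_\pm$ tend to $H_pG$, where $G=\kappa(x)\,x\cdot\xi$;}\\
\label{e:B2}
\text{as $h+|x|^{-1}\to0$, the coefficients of $B_\pm-2P$ tend to $0$.}
\end{gather}
The convergence in \eqref{e:B1} is locally uniform with all derivatives. It holds because the scaling replaces $p(x,\xi)$ by
\[
p\big(x+i\theta\partial_\xi G,\ \xi-i\theta\partial_xG\big)+\OO(\theta^2)=p-i\theta H_pG+\OO(\theta^2).
\]
For \eqref{e:B2}, note that near infinity $P_\theta$ has coefficients $e^{-i|\alpha|\theta}a_\alpha(e^{i\theta}x;h)$, and apply \eqref{e:analytic}.

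If $A$ is bounded, self-adjoint and preserves $\DD$, then for $v\in\DD$ and $E\in\RR$,
\begin{equation}\label{e:identity}
2\Im\langle(P_\pm-E)v,Av\rangle=\langle i[P,A]v,v\rangle\mp2h\Re\langle B_\pm v,Av\rangle .
\end{equation}
We use this identity three times: once for the theorem, and twice for the following estimate.

\begin{lemm}\label{l:control}
There is $C$ such that for $h$ and $|E-V_0|$ small, $E\in\RR$, and $v\in\DD$,
\begin{equation}\label{e:control}
\|v\|\leq C\|\chi v\|+Ch^{-1}\|(P_\pm-E)v\| .
\end{equation}
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $\delta$ small, $z_0$ lies in the sector $\arg z>-2h$. Hence there is $u\in\DD$ with
\[
(P_+-E)u=-i\Gamma u,\qquad\|u\|=1 .
\]
By \eqref{e:control}, $1\leq C\|\chi u\|+C\delta$, so $\|\chi u\|\geq 1/(2C)$ for $\delta$ small. Below, $C$ and $c$ denote positive constants independent of $h$ and $\delta$.

Take $\varphi\in\CIc(B(0,R+1);[0,1])$ equal to $1$ near $\overline{B(0,R)}$. On $\supp\varphi$ we have $B_+=0$ and $(P-z_0)u=0$. Thus \eqref{e:identity} with $A=\varphi$, together with interior elliptic regularity near $\supp\nabla\varphi$, gives
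\begin{equation}\label{e:flux}
2\Gamma\|\chi u\|^2\leq2\Gamma\langle u,\varphi u\rangle=-\langle i[P,\varphi]u,u\rangle\leq Ch\|\psi u\|^2 .
\end{equation}
Therefore $\|\psi u\|\geq c\sqrt{\Gamma/h}$.

Now put $T=(P_+-E)^{-1}$, and let $\rho$ be either $\chi$ or $\psi$. Applying \eqref{e:control} for $P_-$ to $v=T^*\rho f$, $f\in\HH$, gives $\|T^*\rho\|\leq C\|\chi T^*\rho\|+C/h$. Since $Tu=iu/\Gamma$, taking adjoints we get
\[
\frac{\|\rho u\|}{\Gamma}\leq\|\rho T\|\leq C\|\rho T\chi\|+\frac Ch
=C\|\rho(P-E-i0)^{-1}\chi\|+\frac Ch .
\]
The left side is at least $c/\Gamma$ for $\rho=\chi$, and at least $c/\sqrt{h\Gamma}$ for $\rho=\psi$. As $\Gamma<\delta h$, in both cases it absorbs $C/h$ when $\delta$ is small.
\end{proof}

It remains to prove the lemma. The idea is that a trajectory which avoids $U$ must reach infinity, where the scaling would force a counterexample to have infinite mass.

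\begin{proof}[Proof of Lemma~\ref{l:control}]
If \eqref{e:control} fails, then for one choice of sign there are sequences $h\to0$, $E\to V_0$ and $v\in\DD$ such that
\[
\|v\|=1,\qquad\chi v\to0,\qquad(P_\pm-E)v=o(h).
\]
By ellipticity, $v$ is bounded in the semiclassical Sobolev space $H^2_h$ outside any neighbourhood of the black box. Hence $B_\pm v=\OO(1)$ and $(P-V_0)v\to0$.

Pass to a subsequence along which $v|_X$ has a defect measure \cite[Theorem 5.2]{zw}. This is a finite measure $\mu\geq0$ on $T^*X$ such that
\[
\langle Av,v\rangle\to\int a\,d\mu,\qquad A=\zeta\,a^w(x,hD)\,\zeta,\quad a\in\CIc(T^*X),
\]
where $\zeta\in\CIc(X;\RR)$ equals $1$ near the projection of $\supp a$. Since $(P-V_0)v\to0$ and $\chi v\to0$,
\begin{equation}\label{e:support}
\supp\mu\subset\{p=V_0,\ x\notin U\}.
\end{equation}

We claim that $\mu\neq0$. Use \eqref{e:identity}, divided by $h$, with $A=\phi(x/L)$, where $\phi\geq0$ is smooth, vanishes on $B(0,1)$, and equals $1$ outside $B(0,2)$. The left side tends to $0$ and the commutator term is $\OO(1/L)$. By \eqref{e:B2}, we may replace $B_\pm v$ by $2Pv$, and hence by $2V_0v$, with an error which tends to $0$ as $h\to0$ and $L\to\infty$. Thus
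\[
\lim_{L\to\infty}\limsup_{h\to0}\ \langle\phi(x/L)v,v\rangle=0 .
\]
So no mass escapes to $|x|=\infty$. None escapes to $|\xi|=\infty$, by the $H^2_h$ bound, and none remains in $U$. Hence $\mu$ has total mass $1$.

Next use \eqref{e:identity}, divided by $h$, with $A=\zeta a^w\zeta$ and $a$ real. By \eqref{e:B1}, in the limit
\[
\int H_pa\,d\mu=\pm2\int a\,H_pG\,d\mu .
\]
Replacing $a$ by $ae^{\pm2G}$ shows that $\int H_pa\,d\nu=0$ for $\nu=e^{\pm2G}\mu$. Thus $\nu$ and its support are invariant under $\Phi_t=\exp(tH_p)$. The flow is complete on this support, because $H_p$ is bounded on the set in \eqref{e:support}. Consequently
\begin{equation}\label{e:mass}
1=\int e^{\mp2G}\,d\nu=\int e^{\mp2G\circ\Phi_t}\,d\nu\qquad\text{for all }t\in\RR .
\end{equation}

No half-trajectory in $\supp\nu$ is bounded, since its limit set would lie in $K\cap\supp\nu$, which is empty by \eqref{e:U} and \eqref{e:support}. Moreover, on $p^{-1}(V_0)$ assumption \eqref{e:analytic} gives
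\[
H_p^2|x|^2\to8V_0,\qquad H_pG\to2V_0\qquad\text{as }|x|\to\infty .
\]
By the first limit, $|x|$ has no large local maxima along the flow, so every unbounded half-trajectory tends to infinity. By the second, $\mp G\circ\Phi_t\to+\infty$ pointwise on $\supp\nu$ as $t\to\mp\infty$. Since $\nu\neq0$, Fatou's lemma now contradicts \eqref{e:mass}.
\end{proof}

\section{A potential well and a metric}\label{s:well}

To get exponential bounds from Theorem~\ref{t:main} one needs an exponentially narrow resonance. Its existence at the bottom of a well is known \cite{hs,nsz}, and we show that it also follows from Lemma~\ref{l:control}. The next theorem with $W=0$ is \cite[Theorem 3]{ddz}.

\begin{thm}\label{t:well}
Let $P=-h^2\Delta+V+h^2W$ on $\RR^n$, where $V$ and $W$ are smooth and real, extend holomorphically to the sector in \eqref{e:analytic}, and tend to $0$ at infinity there. Suppose that
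\[
K=\{(x_0,0)\},\qquad V'(x_0)=0,\qquad V''(x_0)>0,\qquad |x_0|<R_0<R .
\]
Then there is $c>0$ such that for small $h$ the operator $P$ has a simple resonance $z_0$, at distance more than $ch$ from all other resonances, with
\[
\Re z_0=V_0+\OO(h),\qquad 0<-\Im z_0<e^{-c/h}.
\]
For the cutoffs \eqref{e:cutoffs},
\begin{equation}\label{e:exp}
\|\chi(P-\Re z_0\pm i0)^{-1}\chi\|\geq e^{c/h},\qquad
\|\psi(P-\Re z_0\pm i0)^{-1}\chi\|\geq e^{c/h}.
\end{equation}
\end{thm}

\begin{proof}
Choose a smooth $V^\sharp$ which equals $V$ on a small ball $U_1\subset B(0,R_0)$ centered at $x_0$, exceeds $V_0$ except at $x_0$, and is constant near infinity. Put $P^\sharp=-h^2\Delta+V^\sharp+h^2W$. We use two standard facts about such a self-adjoint operator, harmonic approximation and Agmon decay \cite[Chapters 4 and 6]{ds}. Its lowest eigenvalue $\lambda=V_0+\OO(h)$ is simple and at distance at least $h/C$ from the rest of the spectrum. The normalized eigenfunction $e_0$ is exponentially small in $H^1_h$ outside any neighbourhood of $x_0$.

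Take $\varphi\in\CIc(U_1;[0,1])$ equal to $1$ on a smaller ball $U_0\ni x_0$, and put $w=\varphi e_0$. Since $P_\pm=P^\sharp$ on $U_1$,
\begin{equation}\label{e:quasimode}
\|w\|=1+o(1),\qquad(P_\pm-\lambda)w=\OO(e^{-c/h}).
\end{equation}
We claim that
\begin{equation}\label{e:gap}
\|v\|\leq Ch^{-1}\|(P_+-\lambda)v\|\qquad\text{for }v\in H^2(\RR^n),\ v\perp w .
\end{equation}
Put $f=(P_+-\lambda)v$, and take a real $\zeta\in\CIc(U_1\setminus\{x_0\})$ equal to $1$ near $\supp\nabla\varphi$. Integration by parts gives
\[
\Re\langle f,\zeta^2v\rangle=\|h\nabla(\zeta v)\|^2+\langle(V+h^2W-\lambda)\zeta v,\zeta v\rangle-h^2\|v\nabla\zeta\|^2 .
\]
As $V>V_0$ on $\supp\zeta$, this shows that $\|\zeta v\|_{H^1_h}\leq C\|f\|+Ch\|v\|$. Since $\varphi v\perp e_0$, the spectral gap yields
\[
\|\varphi v\|\leq Ch^{-1}\|\varphi f+[P,\varphi]v\|\leq Ch^{-1}\|f\|+Ch\|v\| .
\]
Lemma~\ref{l:control} with $U=U_0$ now gives \eqref{e:gap}.

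Let $\Pi$ be the orthogonal projection onto $\CC w$, and put
\[
P'=\lambda\Pi+(1-\Pi)P_+(1-\Pi).
\]
By \eqref{e:quasimode}, the finite rank operator $P_+-P'=(P_+-\lambda)\Pi+\Pi(P_+-\lambda)(1-\Pi)$ has norm $\varepsilon=\OO(e^{-c/h})$. Hence $P'-\lambda$ has index $0$, and by \eqref{e:gap} it is invertible on $w^\perp$, with inverse of norm at most $1/(2\eta h)$ for some fixed $\eta\in(0,V_0)$. Therefore
\[
\|(P'-z)^{-1}\|\leq|z-\lambda|^{-1}\qquad\text{for }0<|z-\lambda|\leq\eta h .
\]
It follows that the operators $P'+t(P_+-P')$, $0\leq t\leq1$, have no spectrum in $\varepsilon<|z-\lambda|\leq\eta h$. Their Riesz projections for the circle $|z-\lambda|=\eta h$ are continuous in $t$, so all have rank one. The disc bounded by this circle lies in $\arg z>-2h$. It thus contains exactly one resonance $z_0$, which is simple and satisfies $|z_0-\lambda|\leq\varepsilon$.

A real resonance in this disc would be a positive eigenvalue of $P$. There are none by the Kato--Agmon--Simon theorem \cite[Theorem XIII.58]{rs}, since $V+h^2W$ and $x\cdot\nabla(V+h^2W)$ tend to $0$ at infinity. So $\Im z_0<0$ and $\Re z_0$ is not a resonance. After decreasing $c$, Theorem~\ref{t:main} gives \eqref{e:exp} for one sign, and complex conjugation gives the other.
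\end{proof}

Separation of variables, as in \cite[Theorem 4]{ddz}, turns this into a high energy bound for a Laplacian.

\begin{thm}\label{t:metric}
Let $V>0$ satisfy the assumptions of Theorem~\ref{t:well} on $\RR$, with $V(x)=x^{-2}$ for $|x|\geq R_0$. For $n\geq2$, equip $\RR_x\times\SP^{n-1}_\omega$ with the metric $g=dx^2+V(x)^{-1}d\omega^2$, and let $\chi(x),\psi(x)$ be as in \eqref{e:cutoffs}. Then there are $c>0$ and $\lambda_k\to\infty$ such that
\[
\|\psi(-\Delta_g-\lambda_k\pm i0)^{-1}\chi\|\geq e^{c\sqrt{\lambda_k}} .
\]
\end{thm}

\begin{proof}
Put $m=V^{-(n-1)/4}$ and $h_k=(k(k+n-2))^{-1/2}$, and let $Y_k$ be a normalized spherical harmonic of degree $k$. The isometry $u(x)\mapsto m(x)^{-1}u(x)Y_k(\omega)$ commutes with the cutoffs and intertwines
\[
P(h_k)=-h_k^2\partial_x^2+V+h_k^2\,m''/m
\]
with $-h_k^2\Delta_g$. Since $m''/m$ is a multiple of $x^{-2}$ near infinity, Theorem~\ref{t:well} applies. For $\lambda_k=h_k^{-2}\Re z_0(h_k)$ and large $k$, the norm in question is therefore at least $h_k^2e^{c/h_k}$. As $h_k^2\lambda_k\to V_0$, the bound follows with a different $c$.
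\end{proof}

\end{document}
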